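\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Power savings for two forms of Chowla's problem]{Power savings for the signed and mean square forms of Chowla's cosine problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

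\begin{abstract}
We show that there is an absolute constant $c>0$ for which the following hold for every positive integer $n$.
\begin{enumerate}
\item There are a set $A$ of $n$ positive integers and signs $\epsilon_a=\pm1$ such that $\sum_{a\in A}\epsilon_a\cos ax\geq -O(n^{1/2-c})$ for all real $x$.
\item There is a set $A$ of $n$ positive integers such that the negative part of $\sum_{a\in A}\cos ax$ has $L^2$-norm $O(n^{1/2-c})$.
\end{enumerate}
Thus in both of these forms the square-root bound conjectured by Chowla fails by a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $A$ is a set of $n$ positive integers, and consider the function
\[
f_A(x):=\sum_{a\in A}\cos 2\pi ax
\]
on $\T:=\R/\Z$. It has mean zero, so its negative part $(f_A)_-:=\max\{-f_A,0\}$ is not identically zero, and one would like to know how small this part can be. Put
\[
K(n):=\inf_{|A|=n}\|(f_A)_-\|_{L^\infty(\T)}.
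\]
Taking the positive differences of a Sidon set gives $K(n)=O(\sqrt n)$, and Chowla conjectured in \cite{Cho} that this is the right order.

Most work on the problem concerns lower bounds. Bourgain \cite{Bou} and Ruzsa \cite{Ruz} obtained super-logarithmic ones, and Sanders \cite{San} obtained polynomial ones for dense sets. Polynomial bounds in general were found by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} and by Bedert \cite{Bed}, and Shankar \cite{Sha} has reached $K(n)=\Omega((n/\log n)^{1/4})$. On the other side, Bu et al.\ \cite{Bu} improved the constant in the Sidon construction to get $K(n)\leq(\frac12+o(1))\sqrt n$.

Some of the recent arguments bound quantities smaller than $K(n)$. Bedert allows the coefficients to come from any fixed finite set, so that in particular he treats
\[
K_\pm(n):=\inf_{|A|=n}\ \min_{\epsilon\in\{-1,1\}^A}\Big\|\Big(\sum_{a\in A}\epsilon_a\cos2\pi ax\Big)_-\Big\|_{L^\infty(\T)},
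\]
and \cite[Theorem 1.2]{Bed} gives $K_\pm(n)=\Omega(n^{\Omega(1)})$. Shankar's main inequality \cite[Theorem 1.1]{Sha} is a mean square estimate, and with Young's inequality it shows that
\[
K_2(n):=\inf_{|A|=n}\|(f_A)_-\|_{L^2(\T)}
\]
is already $\Omega((n/\log n)^{1/4})$. We shall show that neither of these quantities has exponent $1/2$.

\begin{theorem}\label{thm.signed}
There is an absolute constant $c>0$ such that
\[
K_\pm(n)=O(n^{1/2-c}).
\]
\end{theorem}

\begin{theorem}\label{thm.meansquare}
There is an absolute constant $c>0$ such that
\[
K_2(n)=O(n^{1/2-c}).
\]
\end{theorem}

As far as we know, no power saving was previously available in either case. It follows that a method which tolerates signs, or which uses the negative part only through its mean square, cannot even prove $K(n)\geq n^{1/2-o(1)}$. By Parseval's theorem, Theorem \ref{thm.meansquare} says that there are large finite symmetric sets $S\subset\Z$ for which $1_S$ is within $O(|S|^{-c})\|1_S\|_{\ell^2}$ of a positive definite function. We do not obtain a power saving for $K(n)$ itself, and \S\ref{sec.remarks} identifies the one term in our construction which prevents this.

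It is essential here that the coefficients are bounded. If arbitrary positive integer coefficients are allowed then much more is true, by work of Odlyzko \cite{Odl}, Kolountzakis \cite{Kol}, and Belov and Konyagin \cite{BK}, who obtain polylogarithmic bounds.

The starting point for our proofs is that in vector spaces over finite fields there are sets, far from being subgroups, whose Fourier transforms are bounded below by much less than the square root of their size. The partial difference sets of Denniston type \cite{Den,DHJP} are examples. To move such a set to $\Z^D$ one multiplies its periodic extension by a positive definite cut-off. The result is no longer integer-valued, and rounding it at random costs $\sqrt n$.

We therefore round the cut-off itself, with the help of some auxiliary variables. A first rounding makes it nearly boolean, and introduces only terms whose Fourier transforms have constant sign; Gauss sums will later make all those signs positive. Further roundings introduce terms of variable sign. We cover each of these by a positive term supplied by a new, narrower cut-off, which lives on a different part of the finite vector space. The new cut-offs must be rounded in their turn, and we get a tree whose mass decays geometrically. The device of repeatedly dominating an error in Fourier space is in the spirit of de Leeuw, Kahane and Katznelson \cite{dLKK}.

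The paper is arranged as follows. In \S\ref{sec.simple} we set up notation and record a simple way of rounding. The first rounding is carried out in \S\ref{sec.seed} and the later ones in \S\ref{sec.flat}; the propositions at the heads of these two sections are all that is used from them. The tree is built in \S\ref{sec.tree} and placed in a finite vector space in \S\ref{sec.planes}. Both theorems are proved in \S\ref{sec.proof}, and \S\ref{sec.remarks} contains some final remarks.

\section{Shapes and a simple rounding}\label{sec.simple}

We write $e(x):=\exp(2\pi ix)$ and $|\cdot|$ for the supremum norm of a vector. The letters $c$ and $C$ denote positive absolute constants which may change from line to line. Throughout,
\[
D:=119,\qquad s:=99/100,\qquad \rho(t):=(1+|t|)^{-4D}\quad(t\in\R^D).
\]
We use freely that products of positive definite functions are positive definite, and that a continuous integrable function is positive definite exactly when its Fourier transform is non-negative. Fix an even Schwartz function $k$ on $\R^D$ with $0\leq k\leq\rho$ and $\int k^s\leq1$, such that $\wh k$ is non-negative, is at least $c$ on $|\theta|\leq1$, and vanishes for $|\theta|>2$.

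A \emph{shape} on $\T^m$ is a continuous function $f:\R^D\times\T^m\to[0,1]$, with $f(-t,-\phi)=f(t,\phi)$, which is a finite sum
\[
f(t,\phi)=\sum_{\beta\in\Z^m}f_\beta(t)e(\beta\cdot\phi)
\]
in which $f_0\leq\rho$ and every $\wh{f_\beta}$ has compact support. Note that $|f_\beta|\leq f_0$ and that $\wh{f_\beta}$ is real. The \emph{frequencies} of $f$ are the $\beta$ with $f_\beta\neq0$, its \emph{degree} is the largest $|\beta|$ among them, and its \emph{bandwidth} is the largest $|\theta|$ in the support of any $\wh{f_\beta}$.

A \emph{line} is the set of non-zero multiples of a primitive vector of $\Z^m$. We call $f$ \emph{definite} if $\wh{f_0}\geq0$ and for each line $\ell$ there is a sign $\sigma_\ell$ such that $\sigma_\ell\wh{f_\beta}\geq0$ for all $\beta\in\ell$. We measure how far a $[0,1]$-valued function is from being boolean by its \emph{defect}
\[
\Def(f):=\int(f(1-f))^s\geq\int f(1-f).
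\]

\begin{lemma}\label{lem.step}
Suppose that $f\in[0,1]$, $r\in[-1,1]$ and $d=f(1-f)$. Then the numbers $f^\pm:=f\pm dr$ lie in $[0,1]$, and the average of the two values $(f^\pm(1-f^\pm))^s$ is at most $(1-cr^2)d^s$.
\end{lemma}
\begin{proof}
We have $f^\pm=f(1\pm(1-f)r)$ and $1-f^\pm=(1-f)(1\mp fr)$. Hence $f^\pm(1-f^\pm)=d(1+y^\pm)$, where $y^\pm=\pm(1-2f)r-dr^2\in[-1,1]$. On this interval $(1+y)^s\leq1+sy-cy^2$, so the average is at most $d^s(1-sdr^2-c(1-2f)^2r^2)$. Finally, $4d+(1-2f)^2=1$.
\end{proof}

\begin{corollary}\label{cor.static}
Suppose that $\mu_0$ is an even trigonometric polynomial with values in $[0,1]$, and define
\[
\mu_j:=\mu_{j-1}+\mu_{j-1}(1-\mu_{j-1})\cos2\pi w_j,
\]
where $w_1,w_2,\dots$ are new variables. Then $\mu_j$ is even, takes values in $[0,1]$ and has $\Def(\mu_j)\leq\exp(-cj)$. Every frequency of $\mu_j-\mu_0$ has some new coordinate equal to $\pm1$, and so is primitive.
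\end{corollary}
\begin{proof}
Apply the lemma with $r=\cos2\pi w_j$ and integrate.
\end{proof}

We shall also need the following form of the Salem--Zygmund inequality \cite{SZ}. It follows by applying Bernstein's inequality for sums of independent variables at each point of a net of size $O(mL)^m$.

\begin{lemma}\label{lem.sz}
Suppose that $(P_i)_i$ is a finite family of real trigonometric polynomials on $\T^m$ of degree at most $L\geq1$, and that $(\xi_i)_i$ are independent random variables of mean zero with $|\xi_i|\|P_i\|_\infty\leq\sigma$ and $\sum_i\E\xi_i^2\|P_i\|_\infty^2\leq\sigma^2$. Then $\|\sum_i\xi_iP_i\|_\infty=O(\sigma m\log2mL)$ with positive probability.
\end{lemma}

\section{A nearly boolean definite shape}\label{sec.seed}

In this section we prove the following. What matters is that the exponent in (iii) is larger than $2$.

\begin{proposition}\label{prop.seed}
Suppose that $p>0$ is sufficiently small. Then there is a definite shape $h$ on $\T^3$ such that
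\begin{enumerate}
\item[(i)] the frequencies of $h$ on any one line have first coordinates of the same parity;
\item[(ii)] $\wh{h_{e_1}}(\theta)\geq cp$ for $|\theta|\leq1$, where $e_1=(1,0,0)$;
\item[(iii)] $\Def(h)\leq p^{9/4}$.
\end{enumerate}
\end{proposition}

There are three steps. We begin with a thin neighborhood of a moving paraboloid, whose non-constant Fourier coefficients are Gaussian wave packets in $t$. We then take the union of many independent copies to raise the density to $p$, and lastly we repair a very small error. Write $g(t):=\exp(-\pi\sum_jt_j^2)$.

\begin{lemma}\label{lem.sheet}
Suppose that $T\geq1$ and $\epsilon\in(0,1/2)$. Then there is some $a\in(0,1)$ such that for all sufficiently small $\delta>0$ there is a real even function
\[
P'(t,\phi)=a\delta g(t)^2+g(t)\sum_\beta\gamma_\beta e(\theta_\beta\cdot t+\beta\cdot\phi)
\]
with the following properties. The sum is finite, each $\beta$ is primitive and each $\gamma_\beta$ is real. The dimension of $\phi$, the degree, $\sum|\gamma_\beta|$ and $\max|\theta_\beta|$ are all $\exp(O_{T,\epsilon}(\log^2\delta))$. For $|t|\leq T$ we have $P'=S+U$, where $0\leq S\leq1$, $|U|\leq3\delta$,
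\[
\int S\,d\phi=(1+O(\epsilon))a\delta g^2\quad\text{and}\quad\int S(1-S)\,d\phi=O(\epsilon a\delta).
\]
\end{lemma}
\begin{proof}
Let $r$ be a large integer, and let $i$ run over $2rD$ indices, of which $r$ are attached to each pair $(\epsilon_i,j(i))\in\{-1,1\}\times\{1,\dots,D\}$. Put $\tau_i(t):=1+\epsilon_i\sqrt{2\pi/r}\,t_{j(i)}$ and
\[
\Pi(t):=\prod_i\tau_i(t)=\prod_j(1-2\pi t_j^2/r)^r.
\]
Choose $r$ so that $\tau_i\in[1/2,2]$ and $1\leq g/\sqrt\Pi\leq1+\epsilon$ for $|t|\leq T$. Then choose a smooth $\omega:\R\to[0,1]$, supported in $[1/10,1/5]$, with $(\int\omega^2/\int\omega)^{2rD}\geq1-\epsilon$, and put $a:=2(\int\omega)^{2rD}$.

For $\tau\in[1/2,2]$, $|y|\leq1/2$ and real $\xi$ with $|\xi|\geq1$ we have
\begin{multline}\label{eqn.fresnel}
\frac1{\sqrt{2|\xi|}}\sum_{\eta\in\Z}\omega\Big(\frac\eta{2\xi}\Big)e\Big(\eta y-\frac{\tau\eta^2}{4\xi}\Big)\\
=\frac{e(-\sgn(\xi)/8)}{\sqrt\tau}\,\omega(y/\tau)e(\xi y^2/\tau)+O_\omega(1/|\xi|).
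\end{multline}
Indeed, by Poisson summation the left-hand side is the sum over $y'\in y+\Z$ of
\[
\sqrt{2|\xi|}\,e(\xi y'^2/\tau)\int\omega(v)e(-\xi\tau(v-y'/\tau)^2)\,dv.
\]
Stationary phase gives the main term from $y'=y$. For the other $y'$ we have $|y'/\tau|\geq1/4$, and we integrate by parts twice.

Apply Corollary \ref{cor.static} to the constant $\delta$ to get $\mu=\mu_J$ on $\T^J$, with $J=O(\log\delta^{-1})$, of degree at most $2^J$ and mean $\delta$, and with $\int\mu(1-\mu)\leq\delta^2$. Let $R$ be large and put $\zeta:=R(1,4^J,\dots,4^{J(J-1)})$, so that $|b\cdot\zeta|\geq R$ for each non-zero frequency $b$ of $\mu$. Define
\[
W(t,y,w):=\sum_{b\neq0}\wh\mu(b)e(b\cdot w)\prod_iW_{b,i}(t,y_i),
\]
where $W_{b,i}$ is the left-hand side of (\ref{eqn.fresnel}) with $\xi=\epsilon_i\,b\cdot\zeta$, $\tau=\tau_i(t)$ and $y=y_i$. This is a real function of $t$ and $\phi=(y,w)$, and its frequencies are primitive. Since $\tau_i$ is affine, each of its Fourier coefficients has the form $\gamma e(\theta\cdot t)$. The corresponding coefficient of $W(-t,-\phi)$ is $\overline\gamma e(\theta\cdot t)$, whence
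\[
P'(t,\phi):=a\delta g(t)^2+(1-\epsilon)g(t)\big(W(t,\phi)+W(-t,-\phi)\big)
\]
has the required form.

Now suppose that $|t|\leq T$ and $|y|\leq1/2$. The eighth roots of unity in (\ref{eqn.fresnel}) cancel in the product over $i$. Since $\sum|\wh\mu(b)|=\exp(O(J^2))$, we may take $R=\exp(O_{T,\epsilon}(J^2))$ so large that $W$ is within $\delta/2$ of
\[
\Pi^{-1/2}\prod_i\omega(y_i/\tau_i)\cdot\Big(\mu\Big(w+\zeta\sum_i\epsilon_iy_i^2/\tau_i\Big)-\delta\Big).
\]
Let $S_1$ be the result of deleting the factor $\Pi^{-1/2}$ and the term $-\delta$ from this expression, and put
\[
S(t,\phi):=(1-\epsilon)g\Pi^{-1/2}\big(S_1(t,\phi)+S_1(-t,-\phi)\big).
\]
The two summands have disjoint supports in $y$, and $\Pi$ is even, so $0\leq S\leq1$ and $|P'-S|\leq3\delta$. Integrating first in $w$ we get $\int S_1\,d\phi=a\delta\Pi/2$ and $\int S_1^2\,d\phi\geq(1-\delta)(1-\epsilon)\int S_1\,d\phi$. The two integral estimates follow, and the bounds on size are clear from the construction.
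\end{proof}

From now on take $T:=1/p$, $\epsilon:=p^{5D}$ and $\delta:=p/aM$, where $M$ is an integer which tends to infinity while $p$ stays fixed.

\begin{lemma}\label{lem.union}
For large $M$ there is a real even function $P(t,\phi)=\sum_\beta P_\beta(t)e(\beta\cdot\phi)$, vanishing for $|t|>T$, such that
\begin{enumerate}
\item[(i)] the dimension of $\phi$, the degree of $P$ and its Lipschitz constant are $\exp(O_p(\log^2M))$;
\item[(ii)] each non-zero frequency $\beta$ is primitive, and one of $\pm P_\beta$ is positive definite;
\item[(iii)] $P_0$ is positive definite, $P_0=O(pg^2+\epsilon)$, and $\wh{P_0}\geq cp$ on $|\theta|\leq1$;
\item[(iv)] the function $f:=\min\{1,\max\{0,P\}\}$ has $\int f(1-f)=O(p^{7/3})$, and $\int|f-P|^2\,d\phi\leq\exp(-\Omega_p(\sqrt M))$ for every $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\wh{g^j}=j^{-D/2}g^{1/j}$, for $\kappa:=Cp^{4/3}$ we have
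\[
\wh g+\kappa\wh{g^9}\geq(\wh g)^{1/4}(\kappa\wh{g^9})^{3/4}\geq p\wh{g^3}.
\]
Thus $u:=g-pg^3+\kappa g^9$ is positive definite. Fix a smooth positive definite $\psi:\R^D\to[0,1]$, supported in $|t|\leq1$, with $\psi(0)=1$. Write $x:=a\delta g^2=pg^2/M$ and
\[
v(t):=(1+2\kappa)^{-1}\psi(pt)(1-pg^2+\kappa g^8)(1-x)^{-M}.
\]
As $(1-pg^2)(1-x)^{-M}=1+O(p^2)$, we have
\begin{equation}\label{eqn.v}
0\leq v(t)\leq\psi(pt)\quad\text{and}\quad1-v(t)=O(p^{4/3}(1+|t|^2)).
\end{equation}
With $\phi=(\phi_1,\dots,\phi_M)$, put
\[
P(t,\phi):=(1+2C\epsilon)^{-1}\Big(v(t)\Big(1-\prod_{i=1}^M(1-P'(t,\phi_i))\Big)+C\epsilon\psi(pt)\Big).
\]
For $|t|\leq T$ we have $|1-P'|\leq1+3\delta$, so $P=O_p(1)$ and (i) follows.

A frequency which involves exactly $r\geq1$ of the $\phi_i$ is primitive, and its coefficient is a real multiple of a character of $t$ times
\[
(1+2\kappa)vg^r(1-x)^{M-r}=\psi(pt)\,u\,g^{r-1}(1-x)^{-r}.
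\]
Power series in $g$ with non-negative coefficients are positive definite, so we get (ii). In the same way
\[
(1+2\kappa)v(1-(1-x)^M)=\psi(pt)\,u\,\frac{(1-x)^{-M}-1}g
\]
is positive definite. It equals $pg^2(1+O(p(1+|t|^2)))$, and this gives (iii).

For (iv) fix $t$ with $|t|\leq T$, choose $\phi$ at random, and write $P'(t,\phi_i)=S_i+U_i$. We have $\E\exp(\sum S_i)=O(1)$ and $\E\sum U_i=O(\epsilon p)$. By the inequalities of Markov and Hoeffding,
\begin{equation}\label{eqn.event}
\sum_iS_i\leq\delta^{-1/2}\quad\text{and}\quad\Big|\sum_iU_i\Big|\leq\epsilon
\end{equation}
outside an event of probability $\exp(-\Omega_p(\sqrt M))$. We claim that (\ref{eqn.event}) implies
\[
\prod_i(1-S_i-U_i)=\prod_i(1-S_i)+O(\epsilon).
\]
At most $2\delta^{-1/2}$ indices have $S_i>1/2$, and the two products over these indices differ by $O(\sqrt\delta)$. Over the remaining indices the logarithm of the ratio of the products is $-\sum_{i=1}^MU_i+O(\sqrt\delta+M\delta^2)=O(\epsilon)$, and the claim follows.

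By the claim and (\ref{eqn.v}) we have $0\leq P\leq1$ whenever (\ref{eqn.event}) holds, provided $C$ is large. As $P=O_p(1)$, the bound for $f-P$ follows. Moreover, writing $V:=1-\prod(1-S_i)$ for $|t|\leq T$, we get $\int|f-vV|=O(\epsilon T^D)$. Finally
\[
vV(1-vV)\leq\sum_iS_i(1-S_i)+(1-v)\sum_iS_i,
\]
and the integral of the right-hand side over $|t|\leq T$ is $O(\epsilon T^D+p^{7/3})$.
\end{proof}

The function $P$ has the signs we want and $f$ has the range we want. They are so close that we can have both.

\begin{lemma}\label{lem.repair}
There is a definite shape $h'$ with $\wh{h'_0}\geq cp$ on $|\theta|\leq1$ and $\int h'(1-h')=O(p^{7/3})$.
\end{lemma}
\begin{proof}
Take $P$ and $f$ from Lemma \ref{lem.union}. Let $B=\exp(O_p(\log^2M))$ exceed $M$ and the quantities in part (i), and put $L:=\lceil B^3\rceil$ and $\eta:=\exp(-M^{1/3})$, so that $L^{O(1)}\eta\to0$. Let $f^*$ be the convolution of $f$ with $L^Dk(Lt)/\int k$ in $t$ and with the Fej\'er kernel of degree $L$ in each coordinate of $\phi$. Then $|f^*-f|=o(1)\rho(t)$. Each $\wh{f^*_\beta}$ is $\wh{f_\beta}$ times a factor in $[0,1]$, and this factor vanishes unless $|\beta|\leq L$ and $|\theta|\leq2L$.

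Put $\alpha_\beta:=|(f_\beta-P_\beta)(0)|+\int|f_\beta-P_\beta|$, so that $\sum_\beta\alpha_\beta^2\leq\eta^4$ for large $M$. For a line $\ell$, with primitive vector $\beta_\ell$, put $\alpha_\ell:=(\sum_{\beta\in\ell}\alpha_\beta^2)^{1/2}$. Call $\ell$ \emph{good} if $|P_{\beta_\ell}(0)|>\alpha_\ell/\eta$, and in that case let $\sigma_\ell$ be the sign of $P_{\beta_\ell}(0)$. Since $|P_\beta(t)|\leq|P_\beta(0)|$, for $\beta\in\ell$ we have
\begin{equation}\label{eqn.goodbad}
\sigma_\ell\wh{f^*_\beta}\geq-\alpha_\ell\ \text{ if $\ell$ is good},\qquad|\wh{f^*_\beta}|\leq L\alpha_\ell/\eta\ \text{ if not}.
\end{equation}

Let $F$ be the Fej\'er mean of degree $L$ of $f(0,\cdot)$, with all non-primitive frequencies deleted. Projection onto the frequencies divisible by $j$ is an averaging operator, so $\|F\|_\infty\leq L$ by M\"obius inversion. On a good line $|\beta_\ell|\leq B$, so the Fej\'er multiplier is at least $1/2$ and $\sigma_\ell\wh F(\beta_\ell)\geq\alpha_\ell/4\eta$. On the other lines $|\wh F(\beta_\ell)|\leq2\alpha_\ell/\eta$. Give those other lines independent random signs $\sigma_\ell$, and put
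\[
\Phi(\phi):=4\eta\sum_{j=1}^LF(j\phi)+\sum_{\substack{\ell\text{ not good}\\|\beta_\ell|\leq L}}\sigma_\ell\frac{2L\alpha_\ell}\eta\sum_{0<|j|\leq L}e(j\beta_\ell\cdot\phi).
\]
By Lemma \ref{lem.sz}, with $\sigma=4L^2\eta$, we can fix the signs so that $\|\Phi\|_\infty\leq L^3\eta$. If $\beta\in\ell$ and $|\beta|\leq L$, then $\sigma_\ell\wh\Phi(\beta)$ is at least $\alpha_\ell$ when $\ell$ is good and at least $L\alpha_\ell/\eta$ when it is not. For all other $\beta\in\ell$ it is non-negative.

Choose $C$ so that $k_1(t):=CL^Dk(2Lt)$ has $\wh{k_1}\geq1$ on $|\theta|\leq2L$, and put
\[
h':=\frac{f^*+k_1(t)(\Phi(\phi)+L^3\eta)}{1+2CL^{D+3}\eta}.
\]
This takes values in $[0,1]$, and it is definite by (\ref{eqn.goodbad}) and the bound $\wh{f^*_0}\geq-\eta^2$. Since $|h'-f|=o(1)\rho(t)$, the remaining assertions, including $h'_0\leq\rho$, follow from Lemma \ref{lem.union} when $p$ is small and $M$ is large.
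\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.seed}]
Apply Corollary \ref{cor.static} to $(1+\cos2\pi\phi_1)/2$ to get $\mu$ with $\Def(\mu)\leq p^2$, and consider the product $\mu h'$, in which the factors have separate torus variables. All non-zero frequencies of $\mu$ are primitive. Hence a line either contains at most one pair $\pm\beta$ of frequencies of the product, or involves only the variables of $h'$. It follows that $\mu h'$ is definite and satisfies (i). Its coefficient at $e_1$ is $h'_0/4$, and
\[
\int\mu h'(1-\mu h')\leq\int h'(1-h')+\int h'\mu(1-\mu)=O(p^{7/3}).
\]
To get $h$, replace every torus variable except $\phi_1$ by an integer linear combination of two variables $\phi_2,\phi_3$. If the combinations are generic then the induced map is injective on the frequencies and preserves linear independence of pairs of them. All the properties above then persist, the last by Parseval's theorem. With $d:=h(1-h)$ we have $\int d^{1/2}\leq\int\rho^{1/2}=O(1)$, so H\"older's inequality gives
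\[
\Def(h)\leq\Big(\int d\Big)^{2s-1}\Big(\int d^{1/2}\Big)^{2-2s}=O(p^{2.28}).\qedhere
\]
\end{proof}

\section{Rounding with a flat error}\label{sec.flat}

For the rest of the paper $m:=2000$, and we regard shapes on $\T^3$ as shapes on $\T^m$. Given a positive multiple $N$ of $4$, let $\Lambda$ be the map which multiplies the fourth coordinate by $N$ and the fifth by $2N$, and fixes the others.

The next proposition reduces the defect of an arbitrary shape, at the price of an error which is spread evenly in Fourier space. The congruences and greatest common divisors are there because several frequencies may lie on one line. None of the constants depends on $N$.

\begin{proposition}\label{prop.flat}
There is an absolute constant $\lambda\in(1/2,1)$ with the following property. Suppose that $f$ is a shape on $\T^m$ with degree at most $\Delta$, bandwidth at most $B$ and $\Def(f)\leq\delta\leq1$, where $\Delta$ is an integer and $B\geq\Delta\geq4N$. Then there is a shape $f'(t,\phi)=f(t,\Lambda\phi)+\nu(t,\phi)$ with degree at most $7N\Delta$, bandwidth at most $3B$ and $\Def(f')\leq\lambda\delta$. Every frequency $\beta$ of $\nu$ has $\beta_4,\beta_5\equiv\pm1\pmod N$ and
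\[
\|\wh{\nu_\beta}\|_\infty=O\big(\delta^{s/2}(B^D\Delta^m)^{-1/2}\gcd(\beta)^{-2}\big),
\]
and the sum of $\gcd(\beta)^2$ over these frequencies is $O(\Delta^m)$.
\end{proposition}

The proof is a version of the partial coloring method of Beck \cite{Beck} and Spencer \cite{Spe}. Plain random signs would lose a factor $\sqrt{\log B}$, which we cannot afford.

\begin{proof}
If $\Def(f)\leq\delta/2$ then take $\nu=0$, so suppose otherwise. Write $d:=f(1-f)$ and $v:=B^{-D}\Delta^{-m}$, and define $T$ by $T^D=C/\delta$. Since $\int d^s\,d\phi\leq\rho^s$, for large $C$ we have $\int_{|t|\leq T}d^s\geq\delta/4$.

Let $k_2(t):=4^{-D}k(t/4)/\int k$, and let $F_\Delta$ be the Fej\'er kernel of degree $\Delta-1$. The functions
\[
k_2(Bt-a)\prod_{j=1}^m\Delta^{-1}F_\Delta(\phi_j-b_j/\Delta)\qquad(a\in\Z^D,\ b\in(\Z/\Delta\Z)^m)
\]
are non-negative, have integral $v$ and sum to $1$. Keep those with $|a|\leq2BT$, and add together those indexed by $(a,b)$ and $(-a,-b)$ when these indices differ. We get a finite family of even functions $\psi_i$ with $\sum\psi_i\leq1$ and $\int\psi_i\leq2v$, and with $\sum\psi_i^2\geq c$ on $|t|\leq T$. As $k$ is a Schwartz function,
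\begin{equation}\label{eqn.tail}
\int_{|t|>3T}\sum_i\psi_i=O((BT)^{-m})=O(\sqrt{v\delta}\,\Delta^{-4}).
\end{equation}
For a real vector $x$ put $Z_x:=\sum x_i\psi_i$ and
\[
Q(x):=\int d^sZ_x^2,\qquad X_{\beta,\theta}(x):=\int_{|t|\leq3T}d\,Z_x\,e(-\theta\cdot t-\beta\cdot\phi).
\]
The linear forms $X_{\beta,\theta}$ are real and vanish unless $|\beta|\leq3\Delta$, and the squares of the coefficients of any one of them sum to at most $2v\delta$. Also $0\leq Q(x)\leq2v\sum x_i^2$, and $\E Q(\xi)\geq c\delta$ if $\xi$ is a vector of independent uniform signs.

Let $w(\beta):=\gcd(\beta_6,\dots,\beta_m)$, except that $w(\beta):=\Delta^2$ when these coordinates all vanish. Then
\begin{equation}\label{eqn.gcd}
\sum_{|\beta|\leq3\Delta}w(\beta)^{800}=O\Big(\Delta^{1605}+\Delta^5\sum_{j\geq1}j^{800}(\Delta/j)^{m-5}\Big)=O(\Delta^m).
\end{equation}
Put $J:=C\delta^{-1/200}$ and $\tau_\beta:=J\sqrt{v\delta}\,w(\beta)^{-2}$, and let $\mathcal N$ be the grid $(c/T)\Z^D$ for a small $c$. For $|\beta|\leq3\Delta$ and $\theta\in\mathcal N$ with $|\theta|\leq3B$, let $Y_{\beta,\theta}$ be a nearest integer to $X_{\beta,\theta}(\xi)/\tau_\beta$. By Khintchine's inequality
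\[
\E Y_{\beta,\theta}^2\leq\E(2X_{\beta,\theta}(\xi)/\tau_\beta)^{800}=O(w(\beta)^{1600}J^{-800}).
\]
An integer-valued random variable has entropy at most a constant times its $L^2$-norm, as one sees from $y\log y^{-1}\leq\min\{\sqrt y,1-y\}$ and the Cauchy--Schwarz inequality. By (\ref{eqn.gcd}) the vector $Y$ of all the $Y_{\beta,\theta}$ therefore has entropy
\[
H(Y)=O(J^{-400}(BT)^D\Delta^m)=O(J^{-400}/v\delta).
\]

Let $\overline\xi:=\E(\xi\mid Y)$. A random sign with mean $y$ has entropy at most $\log2-y^2/2$, so subadditivity of entropy gives $\E\sum\overline\xi_i^{\,2}\leq2H(Y)$. Let $\xi'$ be a copy of $\xi$ which is conditionally independent of it given $Y$. Then
\[
\E Q\Big(\frac{\xi-\xi'}2\Big)=\frac12\E Q(\xi)-\frac12\E Q(\overline\xi)\geq c\delta-2vH(Y),
\]
which is $\Omega(\delta)$ if the constant in $J$ is large. Fix an outcome $x=(\xi-\xi')/2$ with $Q(x)=\Omega(\delta)$ and write $Z:=Z_x$, so that $|Z|\leq1$.

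Since $\xi$ and $\xi'$ give the same $Y$, we have $|X_{\beta,\theta}(x)|\leq\tau_\beta$ for $\theta\in\mathcal N$ with $|\theta|\leq3B$. At the other points of $\mathcal N$ it is $O(\tau_\beta)$ by (\ref{eqn.tail}), because $dZ$ has bandwidth at most $3B$. Now $\theta\mapsto X_{\beta,\theta}(x)$ is the Fourier transform of a function supported in $|t|\leq3T$, so by Bernstein's inequality its supremum is at most twice its supremum on $\mathcal N$. Using (\ref{eqn.tail}) again,
\[
\|\wh{(dZ)_\beta}\|_\infty=O(\tau_\beta)=O(\delta^{s/2}\sqrt v\,w(\beta)^{-2}).
\]

Finally put $\nu(t,\phi):=(dZ)(t,\Lambda\phi)\cos2\pi(\phi_4+\phi_5)$. Translating $\phi_4$ by multiples of $1/4$ does not change $\Lambda\phi$, so averaging over these translations and using Lemma \ref{lem.step} gives $\Def(f')\leq\Def(f)-cQ(x)\leq\lambda\delta$. The frequencies of $\nu$ are of the form $\Lambda\beta\pm(e_4+e_5)$ with $|\beta|\leq3\Delta$. Such a frequency has coefficient $(dZ)_\beta/2$ and greatest common divisor at most $w(\beta)$, and the remaining claims follow.
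\end{proof}

\section{A tree of shapes}\label{sec.tree}

We need a family of definite shapes, indexed by a positive integer $G$ which we call the \emph{type}. Let $h^{(1)}$ be the shape from Proposition \ref{prop.seed}, and for $G>1$ put
\[
h^{(G)}(t,\phi):=k(t)\Big(\frac12+\frac14\sum_{1\leq i\leq G,\ i\text{ odd}}\frac{\cos2\pi i\phi_1}{i^2}\Big).
\]
All of these satisfy part (i) of that proposition and have defect at most $1$, and
\begin{equation}\label{eqn.main}
\wh{h^{(G)}_{ie_1}}(\theta)\geq cp/i^2\quad\text{for }|\theta|\leq1\text{ and odd }i\text{ with }|i|\leq G.
\end{equation}
The shapes with $G>1$ are far from boolean, but they will be needed only rarely. Call a frequency \emph{native} if it lies in $\Z^3\times\{0\}$, and \emph{borrowed} otherwise.

\begin{proposition}\label{prop.tree}
There are absolute constants $p,\gamma>0$ such that for every $X\geq1$ there is a rooted tree with $O(X^D)$ vertices, with a shape $f_v$ on $\T^m$ of degree and bandwidth $O(X)$ at each vertex $v$, and with a vector $b_v\in\Z^m$ of size $O(X)$ at each vertex other than the root, such that the following hold.
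\begin{enumerate}
\item[(i)] The native terms of $f_v$ sum to $h^{(G_v)}(R_vt,\phi)$ for some $G_v$ and $R_v\geq1$. At the root $G_v=R_v=1$.
\item[(ii)] As $v'$ runs over the children of $v$, the vectors $b_{v'}$ are pairwise linearly independent and have non-zero fourth coordinate.
\item[(iii)] Each borrowed frequency of $f_v$ is $ib_{v'}$ for some child $v'$ of $v$ and odd integer $i$, and then $|\wh{f_{v,ib_{v'}}}|\leq|\wh{f_{v',ie_1}}|$ everywhere.
\item[(iv)] $\sum_v\int f_v=O(1)$ and $\sum_v\int f_v(1-f_v)=O(X^{-\gamma})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We shall choose $p$, $N$, a large integer $\Delta_*$ and $\gamma$, in that order. Consider a vertex $v$ whose type $G=G_v$ and scale $R_v\leq X$ have been specified. Put $\delta_0:=p^{9/4}$ if $G=1$ and $\delta_0:=1$ otherwise, and define
\[
\delta_j:=\lambda^j\delta_0,\qquad\Delta_j:=(7N)^jG\Delta_*,\qquad B_j^D:=c_1p^2\Delta_j^m\delta_j^{-s},
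\]
where $c_1$ is a small absolute constant. We have $B_{j+1}\geq3B_j$. If $\Delta_*$ is large then $B_j\geq\Delta_j\geq4N$, and $\Delta_0$ exceeds the degree and bandwidth of $h^{(G)}$. So we may apply Proposition \ref{prop.flat} repeatedly, starting from $h^{(G)}$ and using the parameters $\Delta_j,B_j,\delta_j$ at step $j$. We perform the steps $0\leq j<J$, where $J$ is least with $3B_JR_v>X$, and define $f_v$ by replacing $t$ with $R_vt$ in the result.

If $c_1$ is small then the error $\nu$ at step $j$ satisfies
\begin{equation}\label{eqn.demand}
|\wh{\nu_\beta}(\theta)|\leq cp(3B_j)^{-D}\gcd(\beta)^{-2}1_{|\theta|\leq3B_j},
\end{equation}
with the same $c$ as in (\ref{eqn.main}). For each line containing a frequency of $\nu$ we give $v$ a child $v'$ of scale $R_{v'}:=3B_jR_v$, as follows. If the line contains just two such frequencies, call them $\pm b$ and let $G_{v'}:=1$. Otherwise let $b$ be a primitive vector of the line, and let $G_{v'}$ be the largest $i$ for which $ib$ is a frequency of $\nu$. All such $i$ satisfy $ib_4\equiv\pm1\pmod N$. They are therefore odd and, as at least two of them are positive, $G_{v'}\geq N/2$.

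In both cases put $b_{v'}:=\Lambda^{J-j-1}b$, which is the image of $b$ after the later steps. The ratio of its fifth coordinate to its fourth has $2$-adic valuation $J-j-1$, so children from different steps have independent vectors. This gives (ii). Property (i) is clear, and (iii) follows on rescaling (\ref{eqn.main}) and (\ref{eqn.demand}). The tree is finite because the scales at least triple in each generation and never exceed $X$.

Give $v$ the weight $W(v):=G_v^2R_v^{\gamma-D}$. We have $B_j\leq C_*^{j+1}G^m$ for some $C_*$ depending only on $p$, $N$ and $\Delta_*$. If $\gamma\leq1/m$ and $C_*^\gamma\leq\lambda^{-1/2}$, then
\begin{equation}\label{eqn.sum}
\sum_{j\geq0}\delta_j^sB_j^\gamma\leq C\delta_0^sG.
\end{equation}
By the last assertion of Proposition \ref{prop.flat}, the squares of the types of the children from step $j$ sum to $O(\Delta_j^m)$. Hence the children of $v$ have total weight at most
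\[
CR_v^{\gamma-D}\sum_j\Delta_j^mB_j^{\gamma-D}\leq C'p^{-2}\delta_0^sG^{-1}W(v),
\]
where $C'$ does not depend on any of the four parameters. Since $9s/4>2$, we may choose $p$ so that this is at most $W(v)/2$ when $G=1$. We may then choose $N$ so that the same holds when $G\geq N/2$, and no other types occur. Thus $\sum_vW(v)\leq2$.

Every vertex has weight at least $X^{-D}$, which bounds the size of the tree, and $\int f_v=O(R_v^{-D})=O(W(v))$. By the choice of $J$ and (\ref{eqn.sum}),
\[
\int f_v(1-f_v)\leq R_v^{-D}\delta_J\leq R_v^{-D}\delta_J(3B_JR_v/X)^\gamma=O(X^{-\gamma}W(v)),
\]
which gives (iv). If $J\geq1$ then $f_v$ has bandwidth at most $X$ and degree at most $7NB_{J-1}=O(X)$. If $J=0$ then it has bandwidth $O(R_v)$ and degree $O(G_v)$, and $G_v$ is either $1$ or at most the degree of the parent's shape, so again both are $O(X)$.
\end{proof}

\section{Planes and quadratic characters}\label{sec.planes}

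Suppose that $q\equiv1\pmod4$ is a large prime. Write $\chi$ for the quadratic character of $\F_q$ and $e_q(x):=e(x/q)$. We take $\lfloor q^{1/3}\rfloor$ disjoint copies of the tree from Proposition \ref{prop.tree} with $X=q^{c}$. Here $c$ is so small that $X^D\leq q$ and that the whole forest contains at most $q^{0.35}$ pairs $(v,\beta)$ with $\beta$ a frequency of $f_v$.

Our aim is to put the shapes on disjoint sets in such a way that each borrowed term has the same Fourier support as the term of the child which covers it. Call $z\in\F_q^3$ \emph{admissible} if $z_2z_3\neq0$, and then define its \emph{slope} $\ell(z):=-z_1/z_2$ and its \emph{sign} $\sigma(z):=\chi(z_2z_3)$. Neither changes when $z$ is multiplied by a non-zero scalar.

We use one consequence of Weil's bound for character sums \cite{Weil}: if $r_1,\dots,r_j\in\F_q$ are distinct and $q$ is large in terms of $j$, then $(\chi(x-r_i))_{i\leq j}$ takes every value in $\{-1,1\}^j$ as $x$ runs over $\F_q$.

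\begin{lemma}\label{lem.labels}
After replacing some of the $f_v$ by $f_v(t,\phi+e_1/2)$, there are distinct elements $\ell_v\in\F_q$ and homomorphisms $Z_v:\Z^m\to\F_q^3$ such that
\begin{enumerate}
\item[(i)] $Z_{v'}e_1=Z_vb_{v'}$ whenever $v'$ is a child of $v$;
\item[(ii)] $Z_v$ is injective on the frequencies of $f_v$, and maps the non-zero ones to admissible vectors;
\item[(iii)] $\ell(Z_v\beta)=\ell_v$ and $\sigma(Z_v\beta)\wh{f_{v,\beta}}\geq0$ for each non-zero native frequency $\beta$ of $f_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the roots admissible vectors $Z_ve_1$ with distinct slopes, and treat the vertices one at a time, parents before children. When we reach $v$, the admissible vector $z=Z_ve_1$ has been defined, and we put $\ell_v:=\ell(z)$. If $\sigma(z)=-1$ then we translate $f_v$ as in the statement. This multiplies $f_{v,\beta}$ by $(-1)^{\beta_1}$. By Proposition \ref{prop.seed}(i) the native part remains definite, and now (iii) holds on the line through $e_1$.

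Next choose $\lambda_2,\lambda_3\in\F_q$ so that $L(\beta):=\beta_1+\lambda_2\beta_2+\lambda_3\beta_3$ is injective on the native frequencies, and so that the vectors $(L(b),b_4,\dots,b_m)$, for $b=b_{v'}$ with $v'$ a child of $v$, are pairwise independent over $\F_q$. The $b_{v'}$ are small enough to be pairwise independent modulo $q$. Thus each of our $o(q)$ requirements asks at most that $L$ should not vanish at a given non-zero vector, and a random choice works.

For $i=2,3$ put $Z_ve_i:=(\lambda_iz_1,\lambda_iz_2,x_i)$. For native $\beta$ we then have
\[
Z_v\beta=\big(L(\beta)z_1,\ L(\beta)z_2,\ \beta_1z_3+\beta_2x_2+\beta_3x_3\big).
\]
Apart from the line through $e_1$, only $O(1)$ lines contain native frequencies. For one representative $\beta$ of each, the third coordinates are non-constant, pairwise non-proportional affine functions of $(x_2,x_3)$. Restrict them to an affine line in $\F_q^2$ on which they are non-constant and have distinct zeros. The consequence of Weil's bound lets us prescribe their quadratic characters, and so arrange (iii).

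Finally choose $Z_ve_4,\dots,Z_ve_m$ independently and uniformly. Each $Z_vb_{v'}$ is uniform in $\F_q^3$. By the choice of $L$, the projections of any two of them to the first two coordinates are linearly dependent with probability $O(1/q)$. As the forest has at most $q^{0.35}$ vertices, we may assume that these vectors are admissible and that their slopes are distinct and have not occurred before. Define $Z_{v'}e_1$ by (i). Property (ii) follows.
\end{proof}

For $\ell\in\F_q$ let $V_\ell:=\{u\in\F_q^3:u_1\neq0,\ u_2=\ell u_1\}$. These sets are disjoint and have density $(1+o(1))/q$. For $u,w\in\F_q^3$ put
\[
\Psi_{\ell,z}(u,w):=1_{V_\ell}(u)\,e_q(z\cdot w+z_2u_3^2/u_1).
\]
If $z_2\neq0$ then summing first over $u_3$ and then over $u_1$ gives two Gauss sums, and shows that
\begin{equation}\label{eqn.psi}
\Psi_{\ell,z}(u,w)=q^{-2}\sum_{a\in\F_q^3}\chi\big(a_3^2+4z_2(a_1+\ell a_2)\big)\,e_q(a\cdot u+z\cdot w).
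\end{equation}
The point is that the non-zero coefficients have the same modulus for all $\ell$. Write
\[
\Gamma(a,z):=a_3^2+4(z_2a_1-z_1a_2)\quad\text{and}\quad\tau(a,z):=\chi(\Gamma(a,z)z_2z_3),
\]
so that $\Gamma(a,z)$ is the argument of $\chi$ in (\ref{eqn.psi}) when $\ell=\ell(z)$.

For $u\in V_{\ell_v}$ the map $\beta\mapsto\Psi_{\ell_v,Z_v\beta}(u,w)$ is a character of $\Z^m$, say $\beta\mapsto e(\beta\cdot\phi_v)$, where $\phi_v=\phi_v(u,w)\in\T^m$ is an odd function of $(u,w)$. Given $I\subset\Z^m$, put
\[
\mathcal G_I(t,u,w):=\sum_v\sum_{\beta\in I}f_{v,\beta}(t)\Psi_{\ell_v,Z_v\beta}(u,w).
\]
We write $I_0:=\Z^m\setminus\{0\}$ and $I_1:=\{\beta:\beta_1\text{ is odd}\}$. The two functions of interest are
\begin{align}
\mathcal F_0&:=\sum_v1_{V_{\ell_v}}(u)f_v(t,\phi_v)=\mathcal G_{I_0}+\sum_vf_{v,0}(t)1_{V_{\ell_v}}(u),\label{eqn.F0}\\
\mathcal F_1&:=\sum_v1_{V_{\ell_v}}(u)\big(f_v(t,\phi_v)-f_v(t,\phi_v+e_1/2)\big)=2\mathcal G_{I_1}.\label{eqn.F1}
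\end{align}
They are even, and take values in $[0,1]$ and $[-1,1]$ respectively.

\begin{lemma}\label{lem.positive}
Suppose that $I$ is $I_0$ or $I_1$. Then $\mathcal G_I=\mathcal P+\mathcal E$, where $\mathcal P$ and $\mathcal E$ are real, even and of bandwidth $O(X)$ in $t$,
\[
\mathcal P=\sum_{(a,z):\tau(a,z)\neq0}\tau(a,z)P_{a,z}(t)\,e_q(a\cdot u+z\cdot w)
\]
with each $P_{a,z}$ positive definite, and
\[
\sum_{a,z}|P_{a,z}|\leq q^2\rho,\qquad|\mathcal E|\leq q^{-0.15}\rho,\qquad\E_{u,w}|\mathcal E|^2\leq q^{-1.65}\rho^2.
\]
\end{lemma}
\begin{proof}
Expand $\mathcal G_I$ using (\ref{eqn.psi}). Let $\mathcal E$ consist of the terms with $\Gamma(a,z)=0$ and $\mathcal P$ of the rest. The bound on $\sum|P_{a,z}|$ is immediate.

Suppose that $\Gamma(a,z)\neq0$. A native frequency $\beta$ of $f_v$ with $Z_v\beta=z$ contributes $q^{-2}|\wh{f_{v,\beta}}|$ to $\wh{P_{a,z}}$, by Lemma \ref{lem.labels}(iii). A borrowed frequency $ib_{v'}$ with $Z_v(ib_{v'})=z$ contributes at least $-q^{-2}|\wh{f_{v,ib_{v'}}}|$. Pair the latter with the native frequency $ie_1$ of $f_{v'}$, which lies in $I$ and has $Z_{v'}(ie_1)=z$. This pairing is injective, so $\wh{P_{a,z}}\geq0$ by Proposition \ref{prop.tree}(iii).

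Native frequencies contribute nothing to $\mathcal E$. For a borrowed one, the solutions of $\Gamma(a,z)=0$ are parametrized by $(a_2,a_3)$, and the corresponding part of $\Psi_{\ell,z}$ is
\[
\pm q^{-2}e_q(z\cdot w)\sum_{a_2}\chi(a_2)e_q\big(a_2(u_2-\ell(z)u_1)\big)\sum_{a_3}e_q\Big(a_3u_3-\frac{a_3^2u_1}{4z_2}\Big).
\]
This has modulus at most $q^{-1/2}$, and mean square at most $q^{-2}$ by Parseval's theorem. There are at most $q^{0.35}$ such parts. They have distinct $z$, so they are orthogonal, and the bounds on $\mathcal E$ follow.
\end{proof}

\section{Proof of Theorems \ref{thm.signed} and \ref{thm.meansquare}}\label{sec.proof}

It remains to pass to the integers in a way which absorbs the signs $\tau(a,z)$. Consider the quadratic forms
\[
Q_{a,z}(y):=a_1y_1^2+a_2y_1y_2+a_3y_1y_4+y_3(z_1y_1+z_2y_2)-z_2y_4^2+z_2y_5^2+z_3y_6^2,
\]
which depend linearly and injectively on $(a,z)$. If $z$ is admissible and $\ell=\ell(z)$, then
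\begin{multline*}
Q_{a,z}=(y_2-\ell y_1)(z_2y_3+a_2y_1)\\+\big((a_1+\ell a_2)y_1^2+a_3y_1y_4-z_2y_4^2\big)+z_2y_5^2+z_3y_6^2.
\end{multline*}
The binary form in the middle has discriminant $\Gamma(a,z)$, and $\chi(-1)=1$, so $\chi(\det Q_{a,z})=\tau(a,z)$.

Let $\K$ be the field with $q^{17}$ elements and $\Tr:\K\to\F_q$ its trace.

\begin{lemma}\label{lem.gauss}
Suppose that $Q$ is a non-degenerate quadratic form over $\F_q$ in $2r$ variables. Then the function
\[
(x,y)\mapsto\chi(\det Q)1_{x\neq0}\,e_q(\Tr(Q(y)/x))+|\K|^r1_{(x,y)=0}
\]
is positive definite on $\K\times\K^{2r}$.
\end{lemma}
\begin{proof}
The quadratic character of $\K$ restricts to $\chi$, because the degree is odd, and the quadratic Gauss sum of $\K$ has square $|\K|$. Diagonalizing $Q$ and completing squares, for $x\neq0$ we get
\[
\sum_ye_q\big(\Tr(Q(y)/x-\eta\cdot y)\big)=\chi(\det Q)|\K|^re_q(-\Tr(xQ^*(\eta)))
\]
for a form $Q^*$ which does not depend on $x$. The Fourier transform of our function at $(\xi,\eta)$ is therefore $|\K|^r\sum_{x\in\K}e_q(-\Tr(x(\xi+Q^*(\eta))))\geq0$.
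\end{proof}

Since $D=7\cdot17$, a choice of basis identifies $(\Z/q\Z)^D$ with $\K\times\K^6$. We write $(x,y)$ for the reduction of $\mathbf n\in\Z^D$. For $x\neq0$ define $\pi(x,y)\in\F_q^3\times\F_q^3$ by
\[
(a,z)\cdot\pi(x,y)=\Tr(Q_{a,z}(y)/x)\quad\text{for all }(a,z).
\]
Given a function $\Phi(t,u,w)$, put
\[
\Phi^\sharp(\mathbf n):=1_{x\neq0}\,\Phi(\mathbf n/q,\pi(x,y)).
\]
The map $\pi$ is odd, so $\Phi^\sharp$ is even if $\Phi$ is.

\begin{lemma}\label{lem.equi}
Each fibre of $\pi$ has $(1+o(1))q^{D-6}$ elements. If $\Phi$ is non-negative and continuous, is bounded by a multiple of $\rho(t)$, and has bandwidth $O(X)$ in $t$, then
\[
\sum_{\mathbf n}\Phi^\sharp(\mathbf n)=(1+o(1))q^D\int\E_{u,w}\Phi\,dt.
\]
\end{lemma}
\begin{proof}
A non-zero quadratic form on $\K^6$, plus any linear form, has exponential sum at most $|\K|^{11/2}$ in modulus. Expanding the indicator of a fibre in characters, we get for $j\in\Z^D$ with $|j|<q$ that
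\[
\sum_{\substack{\mathbf n\bmod q\\x\neq0,\ \pi(x,y)=(u,w)}}e_q(j\cdot\mathbf n)=q^{D-6}1_{j=0}+O(q^{D-17/2}).
\]
By Poisson summation in each residue class, $\sum\Phi^\sharp$ is the sum over $j,u,w$ of this quantity times $\wh\Phi(j,u,w)$, the transform being taken in $t$. Only $O(X^D)=O(q)$ values of $j$ contribute, and $|\wh\Phi(j,u,w)|\leq\wh\Phi(0,u,w)$.
\end{proof}

Write $n_0:=q^{D-2/3}$. By Lemma \ref{lem.labels}(ii) and Parseval's theorem, the first two moments of $f_v(t,\phi_v)$ over $w$ equal those of $f_v(t,\cdot)$ over $\T^m$, and likewise for the translates and differences in (\ref{eqn.F1}). We also have $\dist(f,\Z)\leq2f(1-f)$ for $f\in[0,1]$. Lemma \ref{lem.equi} and Proposition \ref{prop.tree}(iv) therefore give, for $i=0,1$,
\begin{equation}\label{eqn.mass}
cn_0\leq\|\mathcal F_i^\sharp\|_{\ell^2}^2\leq Cn_0\quad\text{and}\quad\sum_{\mathbf n}\dist(\mathcal F_i^\sharp(\mathbf n),\Z)=O(n_0X^{-\gamma}),
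\end{equation}
where the lower bound comes from the frequency $e_1$ at the roots.

Now let $\mathcal P$ and $\mathcal E$ be as in Lemma \ref{lem.positive}, for either choice of $I$. By Lemma \ref{lem.gauss},
\begin{equation}\label{eqn.pd}
\mathcal P^\sharp+\Sigma\text{ is positive definite on }\Z^D,\quad\text{and}\quad\|\Sigma\|_{\ell^1}=O(q^{53}),
\end{equation}
where $\Sigma(\mathbf n):=|\K|^31_{q\Z^D}(\mathbf n)\sum_{a,z}P_{a,z}(\mathbf n/q)$. For comparison, $\sqrt{n_0}>q^{59}$. We also have
\begin{equation}\label{eqn.error}
\|\mathcal E^\sharp\|_{\ell^2}^2=O(q^{D-1.65})\quad\text{and}\quad\|\mathcal E^\sharp\|_{\ell^1}=O(q^{D-0.7}).
\end{equation}
The first bound is from Lemma \ref{lem.equi}. For the second, the range $|\mathbf n/q|^D\leq q^{1/5}$ contributes $O(q^{D-0.725})$ by the first bound and the Cauchy--Schwarz inequality, and the remaining range contributes $O(q^{D-0.75})$ by the pointwise bound on $\mathcal E$.

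\begin{lemma}\label{lem.round}
Suppose that $F:\Z^D\to[-1,1]$ is even, $F(\mathbf n)=O(q^2\rho(\mathbf n/q))$, and $\sum\dist(F(\mathbf n),\Z)\leq Y$, where $Y\geq1$. Then there is an even, finitely supported $F':\Z^D\to\{-1,0,1\}$, which is non-negative if $F$ is, such that $F'(0)=0$ and $\|\wh F-\wh{F'}\|_\infty=O(\sqrt Y\log q)$.
\end{lemma}
\begin{proof}
The values at $0$ and on $|\mathbf n|>q^2$ have $\ell^1$-norm $O(1)$, and we discard them. Round each other value to a neighboring integer at random, preserving its mean, and independently for different pairs $\pm\mathbf n$. The variance at $\mathbf n$ is at most $\dist(F(\mathbf n),\Z)$, so Lemma \ref{lem.sz} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.signed}]
Take $I=I_1$ and put
\[
F:=2(1-q^{-1/7})\mathcal P^\sharp=(1-q^{-1/7})(\mathcal F_1^\sharp-2\mathcal E^\sharp).
\]
Then $|F|\leq1$, and $\wh F\geq-O(q^{53})$ by (\ref{eqn.pd}). By (\ref{eqn.mass}) and (\ref{eqn.error}), $\|F\|_{\ell^2}^2$ is of order $n_0$. Since $|y|\leq2y^2+\dist(y,\Z)$ for $|y|\leq1$, the same estimates give $\|\mathcal F_1^\sharp\|_{\ell^1}=O(n_0)$, and hence $\sum\dist(F(\mathbf n),\Z)=O(n_0^{1-c})$. Lemma \ref{lem.round} provides $F'$ with $\wh{F'}\geq-O(n_0^{1/2-c})$. By Parseval's theorem $\|F-F'\|_{\ell^2}=o(\sqrt{n_0})$, so the support of $F'$ has size of order $n_0$.

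For a large integer $L$ the map $\mathbf n\mapsto\sum_i\mathbf n_iL^i$ is injective on this support. Let $A$ be the set of positive elements of the image, with signs $\epsilon_a$ inherited from $F'$. Then
\begin{equation}\label{eqn.line}
2\sum_{a\in A}\epsilon_a\cos2\pi a\theta=\wh{F'}(L\theta,L^2\theta,\dots,L^D\theta).
\end{equation}
Every interval $[Q,2Q]$ with $Q$ large contains a prime $q\equiv1\pmod4$. So for every large $n$ we have a signed cosine sum with between $cn$ and $n$ terms which is bounded below by $-O(n^{1/2-c})$.

To get exactly $n$ terms, repeat this for the number of terms still missing until only $O(1)$ are missing, and supply those arbitrarily. Dilate the sets so that they are disjoint, and add the sums. The lower bounds form a geometrically decreasing series, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.meansquare}]
Take $I=I_0$. We have to deal with the last sum in (\ref{eqn.F0}). For $\ell\in\F_q$ the function
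\[
J_\ell(x,y):=\frac1q+\frac1q\sum_{r\in\F_q\setminus\{0\}}\Big(1_{x\neq0}\,e_q\big(r\Tr(y_1(y_2-\ell y_1)/x)\big)+|\K|1_{x=y_1=y_2=0}\Big)
\]
is positive definite on $\K\times\K^6$, by Lemma \ref{lem.gauss}. If $x\neq0$ and $\pi(x,y)=(u,w)$ then $J_\ell(x,y)=1_{u_2=\ell u_1}$, which differs from $1_{V_\ell}(u)$ only when $u_1=u_2=0$. By Lemma \ref{lem.equi}, the sum of $(J_\ell-1_{V_\ell}^\sharp)^2$ over a period is therefore $O(q^{D-2}+|\K|^6)=O(q^{D-2})$.

Each $f_{v,0}$ is positive definite, and hence so is
\[
P(\mathbf n):=\mathcal P^\sharp(\mathbf n)+\Sigma(\mathbf n)+\sum_vf_{v,0}(\mathbf n/q)J_{\ell_v}(x,y).
\]
By (\ref{eqn.F0}), (\ref{eqn.pd}), (\ref{eqn.error}) and the triangle inequality,
\[
\|\mathcal F_0^\sharp-P\|_{\ell^2}=O\big(q^{(D-1.65)/2}+q^{53}+q^{0.35}q^{(D-2)/2}\big)=O(n_0^{1/2-c}).
\]
Apply Lemma \ref{lem.round} to $\mathcal F_0^\sharp$, using (\ref{eqn.mass}). We get the indicator $F'$ of a symmetric set, of size of order $n_0$, with $\|F'-P\|_{\ell^2}=O(n_0^{1/2-c})$. Since $\wh P\geq0$, Parseval's theorem gives $\|(\wh{F'})_-\|_{L^2(\T^D)}=O(n_0^{1/2-c})$.

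Define $A$ as before. As $L\to\infty$ the curve in (\ref{eqn.line}) becomes equidistributed in $\T^D$, so $\|(f_A)_-\|_{L^2(\T)}=O(n_0^{1/2-c})$ for large $L$. This norm is unchanged by dilating $A$ and is subadditive on disjoint unions, so we pass to every $n$ exactly as in the previous proof.
\end{proof}

\section{Concluding remarks}\label{sec.remarks}

Only one term stands between our construction and a power saving for $K(n)$. The function $\mathcal G_{I_0}$ can be treated in the supremum norm just as $\mathcal G_{I_1}$ was, and what is left of (\ref{eqn.F0}) is the local density $\sum_vf_{v,0}(t)1_{V_{\ell_v}}(u)$. To make this positive definite we added a spike of height about $|\K|$ on the subspace $x=y_1=y_2=0$. The spike is small in $\ell^2$, but its Fourier transform is concentrated near a subspace and is too large there. In Theorem \ref{thm.signed} the signs remove the local density altogether. So the following is left open.

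\begin{problem}
Decide whether there is some $c>0$ such that $K(n)=O(n^{1/2-c})$.
\end{problem}

The constant $c$ in our theorems is effective but very small, since it depends on the degree of the shape in Proposition \ref{prop.seed}. It would be interesting to know the true exponents of $K_\pm(n)$ and $K_2(n)$.

\end{document}
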